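# The slow bond as a queue: a short proof of the hydrodynamic limit for the totally asymmetric exclusion process

Claude

*Autonomous unpublished manuscript*

*Summary.* We give a short proof of Seppäläinen's hydrodynamic limit for the totally asymmetric simple exclusion process with a slow bond. It covers every slow rate and assumes only a weak law of large numbers at time zero. In the max-plus algebra, skipping a jump attempt at one bond is a perturbation of rank one. Duhamel's formula then gives exact pathwise identities between the slow and the homogeneous process. One of them says that the current across the slow bond is the output of a queue fed by the homogeneous current. The theorem follows by taking limits term by term.

## 1. Introduction

In the totally asymmetric simple exclusion process (TASEP), particles on $\mathbf Z$ try to step to the right at rate one, and succeed when the target site is empty. Janowsky and Lebowitz [JL1, JL2] asked what happens on large scales when the rate of the single bond $\{0,1\}$ is lowered to $r<1$.

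Seppäläinen [Se3] found the hydrodynamic limit. The macroscopic profile is given by a control problem in which the defect appears through one number, the time constant $\kappa(r)$ of a last-passage model with a reinforced diagonal. This paper gives a new proof of that theorem, with the same hypotheses and conclusions.

We run the slow and the homogeneous process with the same clocks, except that the slow one skips some rings at the origin. For the height function, skipping a ring has the same effect as obeying it and then taking the maximum with one wedge. Removing the rings one at a time gives two exact formulas, one for each order of removal. The first determines the current at the slow bond, and the second recovers the whole profile from that current.

All terms in these formulas are monotone, so passing to the limit needs no estimates. Apart from the existence of the limit that defines $\kappa(r)$, the only limit theorem we quote is Rost's [Ro] for the homogeneous process started from a step. The proof in [Se3] uses both of these inputs too.

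The original proof goes through a shape theorem for last-passage percolation with a defect line in general position. The same strategy underlies the work on discontinuous rates by Georgiou, Kumar and Seppäläinen [GKS] and by Butt, Georgiou and Scalas [BGS]. Bahadoran [Ba] extended the theorem to a much wider class of systems with a blockage. Cardaliaguet [Ca] characterized the corresponding deterministic semigroups using the viscosity theory of Imbert and Monneau [IM]. We need neither an inhomogeneous shape theorem nor any theory of partial differential equations. Nor do we use the theorem of Basu, Sidoravicius and Sly [BSS] that $\kappa(r)>4$ for all $r<1$.

Sect. 2 states the exact formulas (Thm. 2.1) and the hydrodynamic limit (Thm. 2.2), and records which ideas are borrowed. Sects. 3 and 4 prove the two theorems.

## 2. Results

Fix $r\in(0,1]$, and put $r_0=r$ and $r_i=1$ for $i\ne0$. The *slow process* $\eta(t)$ on $\{0,1\}^{\mathbf Z}$ has generator
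$$Lf(\eta)=\sum_{i\in\mathbf Z}r_i\,\eta_i(1-\eta_{i+1})\,[f(\eta^{i,i+1})-f(\eta)],$$
where $\eta^{i,i+1}$ is $\eta$ with a particle moved from $i$ to $i+1$. The *homogeneous process* has all rates equal to one. Let $J_i(t)$ count the jumps from $i$ to $i+1$ up to time $t$. The *step at $k$* is the configuration in which exactly the sites $i\le k$ are occupied. We write $[x]$ for the integer part of $x$, $\vee$ for maximum, and $x^-=(-x)\vee0$.

Let $f_0(\rho)=\rho(1-\rho)$ and
$$g_0(x)=\max_{0\le\rho\le1}\{f_0(\rho)-x\rho\}.$$
Thus $g_0(x)=(1-x)^2/4$ for $|x|\le1$, and $g_0(x)=x^-$ for $|x|\ge1$.

**Rost's theorem** [Ro]. *Start the homogeneous process from the step at $0$, and let $S_i(t)$ be the number of particles strictly to the right of site $i$ at time $t$. For each $x\in\mathbf R$,*
$$\lim_{t\to\infty}t^{-1}S_{[xt]}(t)=g_0(x)\quad\text{a.s.}\tag{2.1}$$

### 2.1. The constant $\kappa(r)$

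Let $Y_{i,j}$, $i,j\ge1$, be independent exponential variables of mean one, and set
$$T_{i,j}=\max_\pi\sum_{(k,l)\in\pi}\frac{Y_{k,l}}{r_{k-l}},$$
where $\pi$ ranges over the up-right lattice paths from $(1,1)$ to $(i,j)$. As in [Se3], define
$$\kappa=\kappa(r)=\lim_{n\to\infty}n^{-1}T_{n,n}.\tag{2.2}$$
By Kingman's theorem [Ki], the limit exists a.s. and is a positive constant. It is finite by a union bound over the fewer than $4^n$ paths.

### 2.2. Exact formulas for the height

Attach to bond $\{i,i+1\}$ a Poisson clock $\mathcal D_i$ of rate $r_i$, and let $\mathcal E$ be an extra clock of rate $1-r$. The clocks are independent of each other and of the initial configuration. The slow process attempts a jump across $\{i,i+1\}$ at the rings of $\mathcal D_i$. The homogeneous process does the same, and also attempts a jump across $\{0,1\}$ at the rings of $\mathcal E$.

The *height* $z(t)$ of the slow process is defined by
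$$z_0(0)=0,\qquad z_i(0)-z_{i-1}(0)=\eta_i(0),\qquad z_i(t)=z_i(0)-J_i(t).\tag{2.3}$$
Then $\eta_i(t)=z_i(t)-z_{i-1}(t)$ at all times. Let $\bar z(t)$ be the height of the homogeneous process with the same initial configuration.

With the same clocks, we also start processes from a step at an arbitrary time $s$. For $0\le s\le t$:

- $\xi^k_i(s,t)$ is the number of particles strictly to the right of $i$ at time $t$, in the *homogeneous* process started at time $s$ from the step at $k$.
- $N(s,t)$ is the number of jumps across $\{0,1\}$ during $(s,t]$, in the *slow* process started at time $s$ from the step at $0$.

**Theorem 2.1.** *Almost surely, for every initial configuration, every $i\in\mathbf Z$ and every $t\ge0$,*
$$\bar z_i(t)=\max_{k\in\mathbf Z}\{z_k(0)-\xi^k_i(0,t)\},\tag{2.4}$$
$$z_0(t)=\max_{0\le s\le t}\{\bar z_0(s)-N(s,t)\},\tag{2.5}$$
$$z_i(t)=\bar z_i(t)\vee\max_{0\le s\le t}\{z_0(s)-\xi^0_i(s,t)\}.\tag{2.6}$$

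Read in this order, the formulas compute $z(t)$ from $z(0)$, and the slow rate enters only through $N$. If $\bar J_0$ denotes the homogeneous current, (2.5) says that
$$J_0(t)=\min_{0\le s\le t}\{\bar J_0(s)+N(s,t)\}.$$
This is the formula for the departures from a queue with arrivals $\bar J_0$ and service capacity $N$.

### 2.3. The hydrodynamic limit

Let $\rho_0:\mathbf R\to[0,1]$ be measurable, and let $v_0(x)=\int_0^x\rho_0(y)\,dy$. Put $\lambda(0)=4/\kappa$ and $\lambda(x)=1$ for $x\neq0$. For $t>0$ define
$$v(x,t)=\sup_w\left\{v_0(w(0))-\int_0^t\lambda(w(s))\,g_0\!\left(\frac{w'(s)}{\lambda(w(s))}\right)ds\right\},\tag{2.7}$$
where $w$ ranges over the piecewise $C^1$ paths $[0,t]\to\mathbf R$ with $w(t)=x$.

Let $\eta^n$, $n\ge1$, be slow processes with currents $J^n_i$. The sole hypothesis on their initial laws is that, for all $a<b$,
$$\frac1n\sum_{i=[na]+1}^{[nb]}\eta^n_i(0)\longrightarrow\int_a^b\rho_0(x)\,dx\quad\text{in probability.}\tag{2.8}$$

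**Theorem 2.2** (Thm. 2.2 of [Se3]). *Let $r\in(0,1]$ and assume (2.8). Then for all $t>0$ and all real $a<b$, in probability,*
$$n^{-1}J^n_{[na]}(nt)\longrightarrow v_0(a)-v(a,t)$$
*and*
$$\frac1n\sum_{i=[na]+1}^{[nb]}\eta^n_i(nt)\longrightarrow\int_a^b\rho(x,t)\,dx,$$
*where $\rho(\cdot,t)$ is the derivative of the Lipschitz function $v(\cdot,t)$.*

### 2.4. Remarks and extensions

*Relation with Seppäläinen's proof.* The argument in [Se3] has five stages:

1. The slow process is written as an envelope of step processes, started at every distance from the defect.
2. A last-passage shape theorem is proved for every position of the defect line and every endpoint.
3. That shape is inverted to give limits for the step processes.
4. The limit is exchanged with the envelope.
5. Time changes in both directions match the resulting variational problem with (2.7).

For stages 1, 3 and 4, the reader of [Se3] is sent to [Se2].

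Here stages 2 and 3 disappear, since the only passage times whose limit we need are those in (2.2). The time changes disappear too, because our formulas are already written in physical time. What remains of stages 1, 4 and 5 is proved in full below.

*Sources of the ideas.* Formula (2.4) is the variational coupling of [Se1, Se2]. Max-plus linearity of such systems is classical [BCOQ], as are Duhamel's interpolation and the queueing formula (see [LT]). Restarting TASEP from a step at intermediate times is used, for example, by Borodin, Bufetov and Ferrari [BBF] for a moving wall. A macroscopic comparison with a wedge at the defect, which corresponds to the easy inequality in (2.5), appears in [Ca].

We have not seen (2.5) and (2.6) elsewhere. They can be viewed as exact counterparts, in physical time, of the splitting of a path at its first and last visits to the defect in [Se3]. The three-piece paths of Sect. 4.3 also come from [Se3].

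*Other defects.* The proof of Thm. 2.1 does not use the law of the skipped rings. They may be any subset of the rings of the rate one clock at the origin, such as those that occur while a traffic light is red. Suppose that $n^{-1}N(ns,nt)$ then converges in probability to a deterministic continuous function $C(s,t)$. Sect. 4.2 applies unchanged and gives the limit (4.3)–(4.5), with $C(s,t)$ in place of $(t-s)/\kappa$.

## 3. Proof of Theorem 2.1

### 3.1. Construction of the process

A *height function* is a map $h:\mathbf Z\to\mathbf Z$ with $h_i-h_{i-1}\in\{0,1\}$ for all $i$. A ring at bond $\{i,i+1\}$ lowers $h_i$ by one if $h_{i-1}=h_i-1$ and $h_{i+1}=h_i$, and otherwise does nothing. So it acts by the map $U_i$ given by
$$(U_ih)_i=h_{i-1}\vee(h_{i+1}-1),\qquad (U_ih)_j=h_j\quad(j\ne i).\tag{3.1}$$

Almost surely, each clock rings finitely often in bounded time and no two rings coincide. Also, for each $t$ there are infinitely many bonds in both directions with no ring in $[0,t]$. These bonds cut $\mathbf Z$ into finite blocks, each with finitely many updates.

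We may therefore compose the updates in $(s,t]$ in chronological order. Call the resulting map $\Phi_{s,t}$ for the slow process and $\bar\Phi_{s,t}$ for the homogeneous one. By (3.1), each coordinate of $\Phi_{s,t}h$ or $\bar\Phi_{s,t}h$ has the form $\max_{j\in K}(h_j-c_j)$, where the finite set $K$ and the constants $c_j$ do not depend on $h$. Hence these maps are *max-plus linear*: they commute with adding constants and with pointwise maxima, finite or infinite. In particular they preserve order.

The step at $k$ has as a height function the wedge $e^k_i=(i-k)\wedge0$, where $\wedge$ denotes minimum. Write $e=e^0$. Then
$$\xi^k_i(s,t)=-(\bar\Phi_{s,t}e^k)_i,\qquad N(s,t)=-(\Phi_{s,t}e)_0.$$
We have $e^{k+1}\le e^k$. Heights only decrease, so also $\Phi_{s,s'}e\le e$ and $\bar\Phi_{s,s'}e\le e$ for $s\le s'$. Since order is preserved, it follows that
$$\xi^k_i(s,t)\text{ is nondecreasing in }k;\qquad \xi^0_i(s,t)\text{ and }N(s,t)\text{ are nonincreasing in }s.\tag{3.2}$$

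Every height function satisfies $h\ge h_k+e^k$, with equality at site $k$. Therefore
$$h=\max_k\,(h_k+e^k).\tag{3.3}$$
Moreover $h\ge U_0h$, with equality away from the origin. This gives the rank one identity
$$h=U_0h\vee(h_0+e).\tag{3.4}$$

Applying $\bar\Phi_{0,t}$ to (3.3) with $h=z(0)$ proves (2.4).

### 3.2. Removing the extra rings

Fix $t$. Below, $\sigma$ ranges over the finitely many rings of $\mathcal E$ in $(0,t]$, and an empty maximum is $-\infty$.

*Proof of (2.6).* For $0\le s\le t$ let $F(s)=\bar\Phi_{s,t}z(s)$. This is the height at time $t$ when the only extra rings obeyed are those in $(s,t]$. So $F(0)=\bar z(t)$, $F(t)=z(t)$, and $F$ changes only at the times $\sigma$. At such a time,
$$F(\sigma-)=\bar\Phi_{\sigma,t}U_0z(\sigma),\qquad F(\sigma)=\bar\Phi_{\sigma,t}z(\sigma).$$
By (3.4) and linearity,
$$F(\sigma)=F(\sigma-)\vee\bigl(z_0(\sigma)+\bar\Phi_{\sigma,t}e\bigr).$$
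Thus $F$ is nondecreasing, and iterating over $\sigma$ gives
$$z_i(t)=\bar z_i(t)\vee\max_\sigma\{z_0(\sigma)-\xi^0_i(\sigma,t)\}.$$
The maximum may be extended to all $s\in[0,t]$, because $z(t)\ge F(s)\ge z_0(s)+\bar\Phi_{s,t}e$ by (3.3). ∎

*Proof of (2.5).* Now interpolate in the other order. Let $H(s)=\Phi_{s,t}\bar z(s)$, the height at time $t$ when the only extra rings obeyed are those in $(0,s]$. Then $H(0)=z(t)$, $H(t)=\bar z(t)$, and $H$ changes only at the times $\sigma$, where
$$H(\sigma-)=\Phi_{\sigma,t}\bar z(\sigma-),\qquad H(\sigma)=\Phi_{\sigma,t}U_0\bar z(\sigma-).$$
By (3.4) and linearity,
$$H(\sigma-)=H(\sigma)\vee\bigl(\bar z_0(\sigma-)+\Phi_{\sigma,t}e\bigr).$$
Thus $H$ is nonincreasing. Iterating over $\sigma$ and evaluating at the origin gives
$$z_0(t)=\bar z_0(t)\vee\max_\sigma\{\bar z_0(\sigma-)-N(\sigma,t)\}.$$

Each term here occurs on the right side of (2.5). The first occurs at $s=t$. The term for $\sigma$ occurs at $s$ slightly below $\sigma$: the slow process started from the step at $0$ cannot move until $\mathcal D_0$ rings, so $N(s,t)=N(\sigma,t)$ for such $s$.

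Conversely, no term in (2.5) exceeds $z_0(t)$, because $z(t)\ge H(s)\ge\bar z_0(s)+\Phi_{s,t}e$ by (3.3). ∎

## 4. Proof of Theorem 2.2

The theorem concerns only the law of each $\eta^n$, so we construct it from clocks as above, with heights $z^n$ and $\bar z^n$. Arrows denote convergence in probability as $n\to\infty$.

For $x\in\mathbf R$ and $t\ge0$ put
$$G(x,t)=\max_{0\le\rho\le1}\{tf_0(\rho)-x\rho\}.\tag{4.1}$$
This function is continuous, and nondecreasing in $t$. It equals $tg_0(x/t)$ when $t>0$, and $x^-$ when $|x|\ge t$. Also $G(0,t)=t/4$.

### 4.1. Limits for $\xi$ and $N$

**Lemma 4.1.** *For $x,q\in\mathbf R$ and $0\le s\le t$,*
$$n^{-1}\xi^{[nq]}_{[nx]}(ns,nt)\to G(x-q,t-s),\qquad n^{-1}N(ns,nt)\to(t-s)/\kappa.$$
*Moreover $\lambda(0)\le1$.*

*Proof.* The variable $\xi^k_i(s,t)$ has the law of $S_{i-k}(t-s)$, and $|S_{j+1}-S_j|\le1$. So the first limit is (2.1) when $s<t$. When $s=t$ it follows from $S_j(0)=j^-$.

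The variable $N(s,t)$ has the law of $N(0,t-s)$. To find its limit we use the standard correspondence with passage times. In the step at $0$, let particle $j\ge1$ be the one at site $1-j$. Its $i$th jump leaves site $i-j$. This jump becomes possible once the particle has made $i-1$ jumps and particle $j-1$, if there is one, has made $i$ jumps. With $T_{i,0}=T_{0,j}=0$, the passage times satisfy
$$T_{i,j}=(T_{i-1,j}\vee T_{i,j-1})+Y_{i,j}/r_{i-j}.$$
So, by the lack of memory of the exponential law, performing this jump at time $T_{i,j}$ produces a version of the slow process. In this version, $N(0,t)\ge j$ if and only if $T_{j,j}\le t$. By (2.2), $N(0,t)/t$ tends to $1/\kappa$.

Finally, (2.6) gives $z_0(t)\ge\bar z_0(t)$. For the step at $0$ this reads $N(0,t)\le\xi^0_0(0,t)$, so $1/\kappa\le1/4$. ∎

### 4.2. Hydrodynamic limit

Limits are exchanged with maxima by the following familiar fact.

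**Lemma 4.2.** *Let $A_n$ and $B_n$ be random monotone functions on a compact interval $I$. Suppose $A_n(s)\to A(s)$ and $B_n(s)\to B(s)$ for each $s\in I$, where $A$ and $B$ are deterministic and continuous. Then $\sup_I(A_n-B_n)\to\max_I(A-B)$.*

*Proof.* Given $\varepsilon>0$, partition $I$ into finitely many intervals on each of which $A$ varies by at most $\varepsilon$. By monotonicity, $\sup_I|A_n-A|$ is at most $\varepsilon$ plus the largest value of $|A_n-A|$ at a partition point. Hence $\sup_I|A_n-A|\to0$. The same holds for $B_n$. ∎

We apply this to (2.4), (2.5) and (2.6) in turn. Each time, $A_n$ is a rescaled height, which is monotone in space and in time. The function $B_n$ is a rescaled $\xi$ or $N$, which is monotone by (3.2) and converges by Lemma 4.1.

*Step 1: the homogeneous process.* By (2.3) and (2.8),
$$n^{-1}z^n_{[nq]}(0)\to v_0(q)\quad\text{for all }q\in\mathbf R.\tag{4.2}$$
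We claim that for all $x\in\mathbf R$ and $t\ge0$,
$$n^{-1}\bar z^n_{[nx]}(nt)\to u(x,t):=\max_{|q-x|\le t}\{v_0(q)-G(x-q,t)\}.\tag{4.3}$$

Use (2.4) at time $nt$ with $i=[nx]$, and put $k_\pm=[n(x\pm t)]$. By Lemma 4.2, the maximum over $k_-\le k\le k_+$, divided by $n$, converges to $u(x,t)$. For the other terms, the bound $\xi^k_i\ge(k-i)\vee0$ gives
$$z^n_k(0)-\xi^k_i(0,nt)\le\begin{cases}z^n_{k_-}(0),&k<k_-,\\[2pt] z^n_{k_+}(0)-(k_+-i),&k>k_+.\end{cases}$$
Divided by $n$, these two bounds converge to $v_0(x-t)$ and $v_0(x+t)-t$. These are the values of the expression in braces in (4.3) at $q=x-t$ and $q=x+t$, so neither exceeds $u(x,t)$. This proves (4.3).

Writing $q=x+\theta t$ with $|\theta|\le1$ shows that $u$ is continuous. The restriction $|q-x|\le t$ in (4.3) can be dropped, because $0\le\rho_0\le1$ and $G(y,t)=y^-$ for $|y|\ge t$.

*Step 2: the slow process at the origin.* By (2.5), (4.3) and Lemma 4.2, for all $t\ge0$,
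$$n^{-1}z^n_0(nt)\to m(t):=\max_{0\le s\le t}\{u(0,s)-(t-s)/\kappa\}.\tag{4.4}$$
The function $m$ is continuous, since $u$ is.

*Step 3: the slow process everywhere.* By (2.6), (4.3), (4.4) and Lemma 4.2,
$$n^{-1}z^n_{[nx]}(nt)\to V(x,t):=u(x,t)\vee\max_{0\le s\le t}\{m(s)-G(x,t-s)\}.\tag{4.5}$$

The function $V(\cdot,t)$ inherits the Lipschitz constant $1$ from the heights. So (2.3), (4.2) and (4.5) give
$$n^{-1}J^n_{[na]}(nt)\to v_0(a)-V(a,t)$$
and
$$\frac1n\sum_{i=[na]+1}^{[nb]}\eta^n_i(nt)\to V(b,t)-V(a,t)=\int_a^bV_x(x,t)\,dx.$$
It remains to show that $V=v$.

### 4.3. Identification of the limit

Fix $x$ and $t>0$. By (4.3)–(4.5), $V(x,t)$ is the supremum of the numbers
$$v_0(q)-G(x-q,t)\tag{4.6}$$
and
$$v_0(q)-G(-q,s_1)-(s_2-s_1)/\kappa-G(x,t-s_2)\tag{4.7}$$
over $q\in\mathbf R$ and $0\le s_1\le s_2\le t$. The integrand in (2.7) is $G(w',\lambda(w))$. We call its integral the *cost* of $w$.

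*Proof that $V\le v$.* Since $\lambda\le1$, a linear piece of path with displacement $y$ and duration $d>0$ costs at most $d\,G(y/d,1)=G(y,d)$. Resting at the origin costs $G(0,\lambda(0))=1/\kappa$ per unit time.

The straight path from $q$ to $x$ therefore shows that (4.6) is at most $v(x,t)$. For (4.7) with $0<s_1\le s_2<t$, use the path that moves linearly from $q$ to $0$, rests there during $[s_1,s_2]$, and then moves linearly to $x$. The cases $s_1=0$ and $s_2=t$ follow by continuity of $G$.

*Proof that $v\le V$.* Let $w$ be a path in (2.7), and put $q=w(0)$. Suppose that $\lambda(w(s))\ge\ell>0$ for $c<s<d$. On that interval, (4.1) gives $G(w',\lambda(w))\ge\ell f_0(\rho)-\rho w'$ for each $\rho\in[0,1]$. Integrating and then maximizing over $\rho$ yields
$$\int_c^dG\bigl(w'(s),\lambda(w(s))\bigr)\,ds\ge G\bigl(w(d)-w(c),\,\ell(d-c)\bigr).\tag{4.8}$$

If $w$ never vanishes, apply (4.8) on $[0,t]$ with $\ell=1$. The value of $w$ in (2.7) is then at most (4.6).

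Otherwise, let $s_1$ and $s_2$ be the first and last zeros of $w$. Apply (4.8) with $\ell=1$ on $[0,s_1]$ and on $[s_2,t]$, and with $\ell=\lambda(0)$ on $[s_1,s_2]$. Since $G(0,\lambda(0)(s_2-s_1))=(s_2-s_1)/\kappa$, the value of $w$ is at most (4.7).

Hence $V=v$, and Thm. 2.2 follows. ∎
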